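\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=green]{hyperref}
\DeclareMathOperator{\res}{res}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Hamiltonian structures of the modified dispersionless
Veselov--Novikov chain and of general integrable hydrodynamic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the local Poisson brackets of hydrodynamic type preserved by
integrable hydrodynamic chains of shift one, and give an explicit criterion
for such a chain to be Hamiltonian. The generic chain fails the criterion.
For the modified dispersionless Veselov--Novikov chain all these Hamiltonian
structures are found.
\end{abstract}

\tableofcontents

\bigskip
\textit{keywords}: hydrodynamic chain, Poisson bracket, Gibbons--Tsarev
system, Riemann mapping

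MSC: 35L40, 35L65, 37K10.

\section{Introduction}

The Benney chain \cite{Benney} was written in Hamiltonian form in \cite{KM}.
Further brackets for special chains were found in \cite{Kuper}, \cite{Dorf},
\cite{GR}. Infinite families were obtained by the $r$-matrix method
\cite{Li}, \cite{BS} and, for the Kupershmidt chains, by moment
decomposition \cite{PavK}. Integrable Hamiltonians of several given brackets
were classified in \cite{FM}, \cite{FKMP}, \cite{PavD}. Integrable chains
themselves were classified without reference to a bracket in \cite{PavE},
\cite{FM}, \cite{PavC}, \cite{OS}. Finding a Hamiltonian formulation of the
general integrable chain was proposed in \cite[Sect.~3]{FM}, and the problem
is stated as open in \cite{PavD}. (For Egorov chains, Hamiltonian structures
were announced without formulas in the abstract \cite{PavA}.)

Our starting point is the modified dispersionless Veselov--Novikov chain
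\begin{equation}
A_t^k=\frac{A_x^{k+1}}{A^0}-\frac{(k+2)A^{k+1}-kA^{k-1}}{(A^0)^2}A_x^0,
\qquad k=0,1,2,\dots  \label{mvn}
\end{equation}
Pavlov \cite{Pav} found its Gibbons equation and one Hamiltonian structure,
with density $\ln A^0$. We find all its local first order Hamiltonian
structures, and we do so within a theory of all integrable chains of shift
one,
\begin{equation}
u_t^k=\sum_{n=0}^{k+1}V_n^k(u^0,\dots,u^{k+1})\,u_x^n,\qquad
V^k_{k+1}\neq0,\qquad k=0,1,2,\dots  \label{chain}
\end{equation}
By \cite{OS}, the reductions of such a chain are governed by a biquadratic
polynomial $P(p,q)$. We set aside only the case $P=\kappa(p-q)^2$, which
contains the linear chain $u^k_t=u^{k+1}_x$. The results are as follows.

\begin{itemize}
\item Every integrable chain preserves an infinite-dimensional linear space
of local Poisson brackets, given by a residue formula (Theorem~1).
\item This space has codimension at most three in the space of all preserved
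brackets. It is the whole space when two explicit polynomials are coprime
(Theorem~2).
\item Up to a Galilean transformation, the chain is Hamiltonian if and only
if one explicit combination of coefficients of $P$ is nonzero (Theorem~3).
The generic chain is \emph{not} Hamiltonian, although it has a Hamiltonian
commuting flow of every degree $n\ge2$.
\item The Hamiltonian structures of (\ref{mvn}) are parameterized by one
formal power series (Theorem~4).
\end{itemize}

Throughout, brackets are local and of first order \cite{DN}, and a
Hamiltonian density depends on finitely many fields. Densities depending on
infinitely many moments, which occur in \cite{PavD}, are not considered. Our
residue formula is a formal analogue of the one found for finite reductions
of the Benney chain in \cite{GLR}. The obstruction to locality is modelled
on Ferapontov's quadratic expansion of the curvature \cite{Fer}.

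\section{Integrable hydrodynamic chains}

Let $\A$ be the ring of holomorphic germs, each depending on finitely many
$u^k$, at a fixed generic \emph{base point}. Define polynomials $\gamma_k(q)$
of degree $k$ by $\gamma_0=1$, $q\gamma_k=\sum V^k_n\gamma_n$, and identify
$du^k$ with $\gamma_k(q)$. Then 1-forms are the elements of $\A[q]$, and $V$
acts on them as multiplication by $q$. Put
\[
X_p=\sum_k\gamma_k(p)\,\frac{\partial}{\partial u^k},
\]
so that $dF=X_qF$. We write $\langle\alpha\rangle$ for the value of a 1-form
$\alpha$ on $u_x$. A polynomial $w\in\A[q]$ defines a flow by
$\partial_\tau F=\langle w\,dF\rangle$. The chain itself is $w=q$.

On a hydrodynamic reduction $r^i_t=p_ir^i_x$ we have
$\partial_iu^k=\gamma_k(p_i)v_i$, where $v_i=\partial_iu^0$. As in \cite{OS},
the chain is called \emph{integrable} if its reductions are semi-Hamiltonian
and are described by a compatible Gibbons--Tsarev system (cf.\ \cite{GT})
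\begin{equation}
\partial_ip_j=\frac{P(p_i,p_j)}{p_i-p_j}\,v_i,\qquad
\partial_iv_j=Q(p_i,p_j)\,v_iv_j,\qquad i\ne j.  \label{GT}
\end{equation}
We use one fact from \cite[Sect.~4]{OS}: $P(p,q)$ and $(p-q)^2Q(p,q)$ are
polynomials of degree at most two in each variable. The values of
$u^k,p_i,v_i$ at a point are arbitrary. So a relation that holds on all
three-component reductions is an identity of rational functions.

A prime denotes $\partial_q$, and we put
\[
K(p,q)=\frac{P(p,q)}{p-q},\quad a=a(p,q)=\frac{P(p,q)}{(p-q)^2},\quad
\bar a=a(q,p),\quad L_p=X_p+K\partial_q .
\]
Let $c_{ij}=a(p_i,p_j)v_i$. By Tsarev's theory \cite{Tsarev}, the systems
\begin{equation}
\partial_iy_j=c_{ij}y_j+c_{ji}y_i,\qquad
\partial_iw_j=c_{ij}(w_i-w_j),\qquad \partial_i\ln H_j=c_{ij}  \label{ts}
\end{equation}
are compatible. They describe conserved densities ($y_j=\partial_jh$),
commuting flows and Lam\'e coefficients. Moreover,
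\begin{equation}
\partial_1c_{23}=c_{23}c_{12}+c_{13}c_{21}-c_{23}c_{13}.  \label{ts2}
\end{equation}

\medskip\noindent\textbf{Lemma 1}: \textit{A triangular change of fields
brings the chain to a conservative form
$h^k_t=\partial_xF^k(h^0,\dots,h^{k+1})$, in which $Q=a+\bar a$. In these
fields, each of the equations}
\begin{align}
L_p\alpha+\bar a\,(\alpha(q)-\alpha(p))&=0,  \label{C}\\
N_pw:=L_pw+a\,(w(q)-w(p))&=0  \label{S}
\end{align}
\textit{has exactly one solution in $\A[q]$ with a given value at the base
point. The same holds in $\A((q^{-1}))$ for each of the equations}
\begin{equation}
L_p\lambda=0,\qquad\qquad
\E_p\Theta:=X_p\Theta+(K\Theta)'-2\bar a\,\Theta=0,  \label{Th}
\end{equation}
\textit{where $K$ and $\bar a$ are expanded at $q=\infty$. Each solution has
the same degree as its initial value.}

\medskip\noindent\textbf{Proof}: Put $\nu=Q-a-\bar a$. The symmetry of
$\partial_i\partial_ju^1$ reads
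\[
\gamma_1'\,(q-p)\,\nu=X_q\gamma_1(p)-X_p\gamma_1(q).
\]
So $\nu$ is a polynomial. It is bounded at infinity in each variable, hence
$\nu\in\A$.

For $y_j=\alpha(p_j)v_j$, the first system (\ref{ts}) is equation (\ref{C})
with $\nu\alpha(q)$ added on the left. For $w_j=w(p_j)$, the second system is
(\ref{S}). In both equations the poles at $p=q$ cancel. As $q\to\infty$ we
have $K=O(q)$ and $a,\bar a=O(1)$, so the degree in $q$ is not raised. Thus
on polynomials of degree at most $n$ we get linear Pfaffian systems in
finitely many variables. Their curvatures, evaluated on $X_{p_1},X_{p_2}$ at
$q=p_3$, are the compatibility conditions of (\ref{ts}). Since the vectors
$X_p$ span all directions, both systems are completely integrable.

For solutions of (\ref{ts}), the expression
$\partial_i(w_jy_j)=c_{ij}w_iy_j+c_{ji}w_jy_i$ is symmetric in $i,j$. Hence
\begin{equation}
\text{the product } w\alpha \text{ of two solutions is a closed 1-form.}
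\label{closed}
\end{equation}
Take $w=1$ and $w=q$. We see that the solution with initial value $q^k$ is
the differential of a conserved density $h^k(u^0,\dots,u^k)$. The $h^k$ are
triangular coordinates. Replacing $u^0$ by $h^0$ rescales $P$ and makes
$\nu=0$.

Equations (\ref{Th}) are triangular linear Pfaffian systems for the Laurent
coefficients. Put $q=p_3$. The vector fields $\partial_i=v_iL_{p_i}$,
$i=1,2$, commute by (\ref{GT}). The second equation (\ref{Th}) says that the
Lie derivative along $\partial_i$ multiplies $\Theta\,dq$ by
$2a(p_3,p_i)v_i=2\partial_i\ln(v_3/H_3)$. So the compatibility conditions of
both equations hold as rational identities in $q$, and therefore also after
expansion at infinity. \hfill$\square$

\medskip
From now on $u^k=h^k$ and $\alpha_k=dh^k$. Let $\mathcal C$ and $\mathcal W$
be the spaces of polynomial solutions of (\ref{C}) and (\ref{S}). Then
$\mathcal C$ is the $\mathbb C$-span of the $\alpha_k$, and it consists of
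the differentials of all conserved densities. By (\ref{closed}), the flows in
$\mathcal W$ are conservative. Their matrices commute, so the flows commute.
A solution $\lambda$ of degree $-1$ is the Riemann mapping of the chain. If
$\Theta_0$ is a nonzero solution of $\E_p\Theta=0$, then all solutions are
$\Theta_0\Phi(\lambda)$ with $\Phi\in\mathbb C((\lambda))$.

Identity (\ref{ts2}) with $(p_1,p_2,p_3)=(p,s,q)$ becomes
\begin{equation}
\big[L_p+K(p,s)\partial_s+a(s,p)+a(p,q)\big]\,a(s,q)=a(p,q)\,a(s,p).
\label{T}
\end{equation}
Define polynomials $R,S,Z$ and an operator $D$ by
\[
P(s,q)=R(q)+(s-q)S(q)+(s-q)^2Z(q),\qquad D=R\,\partial_q+S .
\]
\emph{We assume from now on that $D\ne0$}, that is, $P\neq\kappa(p-q)^2$. The
leading pole of (\ref{T}) at $s=q$ gives
\begin{equation}
L_pR=(2K'-a-\bar a)R;\qquad\quad
L_pS=(K'-a-\bar a)S\quad\text{if }R=0.  \label{R}
\end{equation}

\noindent\textbf{Remark}: For a conservative chain, $P$ can be read off from
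the first two fluxes. Let subscripts on $F^k$ denote derivatives, and put
$\mathcal F^k=\sum F^k_{ij}\alpha_i(p)\alpha_j(q)$. Apply the operator in
(\ref{C}) to $q\alpha_k=\sum F^k_j\alpha_j$. This gives
$K(p,q)\alpha_k(q)+K(q,p)\alpha_k(p)=\mathcal F^k$. The cases $k=0,1$ yield
\begin{equation}
P(p,q)=(p-F^0_0)\,\mathcal F^0-F^0_1\,\mathcal F^1 .  \label{hess}
\end{equation}

\section{Local Poisson brackets}

We consider skew-symmetric operators
\[
J^{kn}=g^{kn}\partial_x+\sum_lb^{kn}_lh^l_x
\]
with coefficients in $\A$ and finite sums over $l$. No nondegeneracy is
assumed. We call $J$ \emph{invariant} if $\partial_t$ is a derivation of its
bracket. The chain is \emph{Hamiltonian} if $h_t=J\,dH$ for a Poisson operator
$J$ and some $H\in\A$. In that case $J$ is invariant and $dH\in\mathcal C$.

\medskip\noindent\textbf{Lemma 2}: \textit{The invariant operators are exactly
those given by}
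\begin{equation}
g^{kn}=\ell(\alpha_k\alpha_n),\qquad
\sum_lb^{kn}_l\alpha_l=\alpha_k\,T\alpha_n,  \label{J}
\end{equation}
\textit{where the maps $\ell:\A[q]\to\A$ and $T:\A[q]\to\A[q]$ are
$\A$-linear, $T\mathcal C\subset\mathcal W$, and}
\begin{equation}
d\,\ell(\alpha\beta)=\alpha\,T\beta+\beta\,T\alpha,\qquad
\alpha,\beta\in\mathcal C.  \label{star}
\end{equation}
\textit{Each of them satisfies the Jacobi identity and is preserved by all
flows in $\mathcal W$. A density with differential $\beta\in\mathcal C$
generates the flow $T\beta$.}

\medskip\noindent\textbf{Proof}: Let $J$ be invariant. The coefficient of
$\partial_x^2$ in the invariance condition gives $Vg=gV^{\top}$. This means
$g(q\alpha,\beta)=g(\alpha,q\beta)$, so $g(\alpha,\beta)=\ell(\alpha\beta)$
with $\ell=g(\cdot,1)$.

The integral of $h^n$ is conserved, so its flow
$h^k_\tau=\sum b^{kn}_lh^l_x$ commutes with the chain. The terms with
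$h_{xx}$ show that the matrix of this flow commutes with $V$. It is therefore
multiplication by a polynomial, which we call $T\alpha_n$. The flow restricts
to a commuting flow of every reduction, so $T\alpha_n\in\mathcal W$.
Skew-symmetry is (\ref{star}).

Conversely, let $\ell,T$ be as stated. The fields $h^k$ will be Liouville
coordinates (cf.\ \cite{Dorf}, \cite{PavB}): by (\ref{closed}),
$\alpha_kT\alpha_n=dW^{kn}$ for some $W^{kn}\in\A$. It suffices to check the
Jacobi identity and invariance on the functionals
$I_\xi=\int\sum\xi_k(x)h^k\,dx$. Write $\xi=\sum\xi_k\alpha_k$ and
$\dot\xi=\sum(\partial_x\xi_k)\alpha_k$. If a functional $F$ has variational
derivative $\varphi$, then
\begin{equation}
\{F,I_\zeta\}=\int\big(\ell(\varphi\dot\zeta)
+\langle\varphi\,T\zeta\rangle\big)dx .  \label{br}
\end{equation}
Integration by parts gives
\[
\{I_\xi,I_\eta\}=\int\sum\big[(g^{kn}-W^{kn})\,\xi_k\,\partial_x\eta_n
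-W^{kn}\,\eta_n\,\partial_x\xi_k\big]dx .
\]
By (\ref{star}), this functional has variational derivative
$\varphi=\dot\eta\,T\xi-\dot\xi\,T\eta$. The cyclic sums of
$\varphi\dot\zeta$ and of $\varphi\,T\zeta$ over $\xi,\eta,\zeta$ vanish,
because $\A[q]$ is commutative. By (\ref{br}), this is the Jacobi identity.

For a flow $w\in\mathcal W$, the functional $\partial_\tau I_\xi$ has
variational derivative $-w\dot\xi$. So (\ref{br}) gives
\[
\{\partial_\tau I_\xi,I_\eta\}+\{I_\xi,\partial_\tau I_\eta\}
=\int\langle w(\dot\eta\,T\xi-\dot\xi\,T\eta)\rangle dx
=\partial_\tau\{I_\xi,I_\eta\}.
\]
The last assertion of the lemma is immediate from (\ref{J}). \hfill$\square$

\medskip
In particular, the invariant brackets form a linear space, so any two of them
are compatible.

For a Laurent series $f$ at infinity, let $f_+$ be its polynomial part,
$f_-=f-f_+$, and let $\res f$ be the coefficient of $q^{-1}$. Put
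\begin{gather}
Mf(q)=\res_s\,a(s,q)f(s)=Df_++Z\res f,  \label{M}\\
\Omega_f(p,q)=\res_s\,a(s,p)\,a(s,q)\,f(s).  \notag
\end{gather}
Let $\sigma\in\{0,1,2\}$ be the degree of $P(p,q)$ in $p$.

\medskip\noindent\textbf{Theorem 1}: \textit{Let $\E_p\Theta=0$ and
$\Omega_\Theta=0$. Then}
\[
\ell(f)=\res f\Theta,\qquad T\beta=M(\beta\Theta)
\]
\textit{define an invariant Poisson operator $J_\Theta$, and the linear map
$\Theta\mapsto J_\Theta$ is injective. The condition $\Omega_\Theta=0$ holds
whenever $\deg\Theta\le2-2\sigma$. Thus every integrable chain preserves a
family of compatible brackets depending on an arbitrary formal power series.}

\medskip\noindent\textbf{Proof}: Let $\theta$ be any Laurent series, and let
$\alpha,\beta\in\mathcal C$. By (\ref{C}),
\[
X_p(\alpha\beta\theta)+(K\alpha\beta\theta)'=\alpha\beta\,\E_p\theta
+\bar a\,\theta\,\big(\alpha(p)\beta+\beta(p)\alpha\big).
\]
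Taking residues, we get
\begin{equation}
X_p\res\alpha\beta\theta=\res(\alpha\beta\,\E_p\theta)
+\big[\alpha\,M(\beta\theta)+\beta\,M(\alpha\theta)\big](p).  \label{I1}
\end{equation}
Next, multiply (\ref{T}) by a series $f(s)$, take the residue in $s$ and
integrate by parts:
\[
N_pMf=\res_s\,a(s,q)\big[X_pf+\partial_s(K(p,s)f)-a(s,p)f\big].
\]
For $f=\beta\theta$, the expression in square brackets equals
$\beta\,\E_p\theta+\beta(p)\,a(s,p)\,\theta$, again by (\ref{C}). Hence
\begin{equation}
N_pM(\beta\theta)=\beta(p)\,\Omega_\theta+M(\beta\,\E_p\theta).  \label{I2}
\end{equation}
For $\theta=\Theta$, (\ref{I1}) is (\ref{star}), and (\ref{I2}) says that
$T\mathcal C\subset\mathcal W$. So Lemma~2 applies.

If $J_\Theta=0$, then $\Theta$ is a polynomial and $D(\beta\Theta)=0$ for all
$\beta$. Since $D\ne0$, this forces $\Theta=0$. Finally,
$a(s,q)=O(s^{\sigma-2})$, so $\Omega_\Theta=0$ if
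$\deg\Theta\le2-2\sigma$. \hfill$\square$

\medskip\noindent\textbf{Remark}: Write
$a(s,q)=\sum_{j\ge0}a_j(q)s^{\sigma-2-j}$, and suppose that the $a_j$ are
linearly independent. If $\deg\Theta=3-2\sigma+n$ with $n\ge0$, then the
coefficient of $a_0(p)a_n(q)$ in $\Omega_\Theta$ is the leading coefficient
of $\Theta$. So in this case
\begin{equation}
\Omega_\Theta=0\quad\Longleftrightarrow\quad\deg\Theta\le2-2\sigma .
\label{sharp}
\end{equation}

Let $G$ be the monic greatest common divisor of $R$ and $R'-S$. Then
$\deg G\le3$. Indeed, if $\deg R=4$, then $R'-S$ has degree exactly three.

\medskip\noindent\textbf{Theorem 2}: \textit{If $G=1$, then every invariant
bracket is one of the $J_\Theta$. In general, the $J_\Theta$ form a subspace
of codimension at most $\deg G$ in the space of invariant brackets. Moreover,
for every invariant bracket there is a solution of $\E_p\Theta=0$ such that}
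\begin{equation}
T\beta-M(\beta\Theta)\ \text{ \textit{is independent of} }q
\ \text{ \textit{for all} }\beta .  \label{const}
\end{equation}

\noindent\textbf{Proof}: Take $\ell,T$ from Lemma~2. Put
$\theta=\sum_{j\ge0}\ell(q^j)q^{-j-1}$ and $E=\E_p\theta$, so that
$E=O(q^{-1})$.

\textit{Step 1: the form of $E$ and $T$.} Put
$\chi(\beta)=[T\beta-M(\beta\theta)](p)$. Comparing (\ref{star}) with
(\ref{I1}), we find
\[
\res\alpha\beta E=\alpha(p)\chi(\beta)+\beta(p)\chi(\alpha).
\]
By bilinearity this holds for all polynomials $\alpha,\beta$ in $q$ with
coefficients in $\A[p]$. The choice $\alpha=(q-p)f$, $\beta=q-p$ shows that
$\res(q-p)^2fE=0$ for all $f$. The choice $\alpha=1$ then determines $\chi$.
Thus there are polynomials $B,C$ such that
\begin{equation}
E=\frac{2C(p)}{q-p}+\frac{B(p)}{(q-p)^2},\qquad
T\beta=M(\beta\theta)+C\beta+B\beta' .  \label{BC}
\end{equation}

\textit{Step 2: equations for $B$ and $C$.} For $\beta\in\mathcal C$ we have
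$N_pT\beta=0$. By (\ref{I2}), this means
\[
\beta(p)\Omega_\theta+M(\beta E)+N_p(C\beta+B\beta')=0 .
\]
Here $M(\beta E)$ is the sum of the residues of $a(s,q)\beta(s)E(p,s)$ at
$s=q$ and $s=p$. The first residue is $D(\beta E)$, and the second involves
only $\beta(p)$ and $\beta'(p)$. Eliminate $L_p\beta$ by (\ref{C}), and use
$L_p\beta'=(L_p\beta)'-K'\beta'$. The result is a linear relation between
$\beta(q),\beta'(q),\beta(p),\beta'(p)$. It holds for all $\alpha_k$, hence
for all polynomials, so its coefficients vanish. The coefficients of
$\beta'(q)$ and $\beta(q)$ give
\begin{align}
RE+L_pB+(a-\bar a-K')B&=0,  \label{E1}\\
DE+L_pC+(a-\bar a)C-\bar a'B&=0.  \label{E2}
\end{align}

\textit{Step 3: construction of $\Theta$.} We claim that there is a rational
function $\pi(q)$ with
\begin{equation}
E=-\E_p\pi,\qquad B=R\pi,\qquad C=D\pi .  \label{pi}
\end{equation}
If $R\ne0$, put $\pi=B/R$. Then (\ref{E1}) and (\ref{R}) give $E=-\E_p\pi$.
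The principal part of $-\E_p\pi$ at $q=p$ is
\[
\frac{(R\pi)(p)}{(q-p)^2}+\frac{2(D\pi)(p)}{q-p},
\]
so $C=D\pi$ by (\ref{BC}).

If $R=0$, then $S\neq0$ and $K$ is a polynomial with $K(q,q)=S$. The pole of
(\ref{E1}) at $q=p$ gives $SB=0$, so $B=0$. Put $\pi=C/S$. Then (\ref{E2})
and (\ref{R}) give $E=-\E_p\pi$. This proves the claim.

Consequently $\Theta=\theta+\pi$ satisfies $\E_p\Theta=0$, and
\[
T\beta=M(\beta\Theta)-\big[M(\beta\pi)-D(\beta\pi)\big].
\]

\textit{Step 4: the poles of $\pi$.} Both $R\pi$ and
$(R'-S)\pi=(R\pi)'-D\pi$ are polynomials. Hence $G\pi$ is a polynomial.
Furthermore,
\[
M(\beta\pi)-D(\beta\pi)=\sum_{G(e)=0}\operatorname*{Res}_{s=e}\,
a(s,q)\beta(s)\pi(s).
\]
The left side is a polynomial in $q$, and the right side is bounded as
$q\to\infty$. This proves (\ref{const}).

If $\pi$ is a polynomial, then $\ell(f)=\res f\Theta$ and
$T\beta=M(\beta\Theta)$. Then (\ref{I2}) forces $\Omega_\Theta=0$, so
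$J=J_\Theta$. This always happens when $G=1$.

In general, $\E_p\pi=-E$ is regular at the roots of $G$. Therefore $X_p\pi_-$
is the sum of the principal parts of $2\bar a\pi_--(K\pi_-)'$ at these roots.
This gives a homogeneous linear Pfaffian system for the $\deg G$ coefficients
of $G\pi_-$, so $\pi_-$ is determined by its value at the base point. That
value depends linearly on $J$, and if it is zero then $J=J_\Theta$. The bound
on the codimension follows. \hfill$\square$

\section{Hamiltonian chains}

An invariant bracket need not provide a Hamiltonian for the chain. Write
$P=\sum P_{ij}p^iq^j$. Let $m$ be the degree of the highest homogeneous part
of $P$ that is not a multiple of $(p-q)^2$, and put
\[
\varkappa=\sum_{i+j=m}(2-j)P_{ij}.
\]
Explicitly,
\[
\begin{array}{c|ccccc}
m&4&3&2&1&0\\ \hline
\varkappa&0&P_{21}&2P_{20}+P_{11}&2P_{10}+P_{01}&2P_{00}
\end{array}
\]

\medskip\noindent\textbf{Theorem 3}: \textit{If $\varkappa\ne0$, then for some
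constant $c$ the chain $h_t=(V+c)h_x$ is Hamiltonian with respect to every
$J_\Theta$ with $\Theta\ne0$, $\deg\Theta\le-2$. If $\varkappa=0$, then it is
not Hamiltonian for any constant $c$ and any local Poisson bracket of
hydrodynamic type.}

\medskip\noindent\textbf{Proof}: At the base point put
$\mathcal H=\mathbb CZ+D\,\mathbb C[q]$. Let $\Theta\ne0$ and
$\deg\Theta\le-2$, so that $\Omega_\Theta=0$. As $\beta$ runs over the
polynomials, the pair $((\beta\Theta)_+,\res\beta\Theta)$ takes all possible
values. By (\ref{M}) and Lemma~1, $T\mathcal C$ therefore consists of exactly
those $w\in\mathcal W$ whose initial value lies in $\mathcal H$. Now
$q+c\in\mathcal W$ for every constant $c$. So if $\mathcal H$ contains a
polynomial of degree one, then some flow $q+c$ is Hamiltonian with respect to
all these $J_\Theta$.

Conversely, suppose that $q+c$ is Hamiltonian for some $J$. Then $J$ is
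invariant and $q+c=T\beta$ with $\beta\in\mathcal C$. By (\ref{const}) and
(\ref{M}), $\mathcal H$ contains a polynomial of degree one.

It remains to decide when this happens. We have
\[
Z=P_{22}q^2+P_{21}q+P_{20},\qquad Dq^n=\sum(n+i)P_{ij}\,q^{n+i+j-1},
\]
and a multiple of $(p-q)^2$ contributes nothing to $D$.

If $m=4$, then $\deg Z=2$ and $\deg Dq^n=n+3$. No combination has degree one.

If $m=3$ and $P_{21}\ne0$, then $\deg Z=1$. If $m=3$ and $P_{21}=0$, then $Z$
is constant and $\deg Dq^n=n+2$, so no combination has degree one.

If $m\le2$, then $Z$ is constant. The coefficient of the top power
$q^{n+m-1}$ in $Dq^n$ is an affine function of $n$, which is not identically
zero by the choice of $m$. Its value at $n=2-m$ is $\varkappa$. If
$\varkappa\ne0$, then $Dq^{2-m}$ has degree one. If $\varkappa=0$, then
$Dq^n$ is constant for $n\le2-m$ and has degree $n+m-1\ge2$ for $n>2-m$.
Again no combination has degree one. \hfill$\square$

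\medskip
The generic chain of \cite{OS} has $\deg R=4$, that is, $m=4$. So it is not
Hamiltonian. By the proof, it has a Hamiltonian commuting flow of every degree
$n\ge2$.

\medskip\noindent\textbf{Corollary}: \textit{An integrable conservative chain
with $F^1_{22}\ne0$ is not Hamiltonian. An integrable Egorov chain ($F^0=h^1$)
with $D\neq0$ is Hamiltonian, up to a Galilean transformation, if and only if
$F^1_{22}=0$.}

\medskip\noindent\textbf{Proof}: By (\ref{hess}),
$P_{22}=-F^1_{22}/(F^0_1(F^1_2)^2)$. So $m=4$ exactly when $F^1_{22}\neq0$.
In the Egorov case $P=-\mathcal F^1$ is symmetric, hence
$\varkappa=(2-m/2)\sum_{i+j=m}P_{ij}$. The last sum is nonzero, because a
symmetric form that vanishes at $p=q$ is a multiple of $(p-q)^2$.
\hfill$\square$

\medskip\noindent\textbf{Remark}: Integrable Egorov chains have four canonical
forms \cite{PavE}, \cite[Sect.~2.1]{FM}:
\[
F^1=h^2+\dots,\quad F^1=\frac{h^2}{h^0}+\dots,\quad
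F^1=\frac{h^2}{h^1}+\frac{\eta(h^0)}{6}(h^1)^2,\quad F^1=\ln h^2+\dots
\]
Here the dots depend on $h^0,h^1$ only, and $\eta$ solves the Chazy equation.
When $D\neq0$, the first three have infinitely many compatible Hamiltonian
structures after a Galilean transformation. The fourth, the theta function
chain, has none.

\medskip\noindent\textbf{Remark}: The Kupershmidt chains
\[
B^k_t=B^{k+1}_x+\omega B^0B^k_x+(k+\gamma)B^kB^0_x,\qquad k=0,1,2,\dots,
\]
have $P=\omega p+(1-\omega)q-\omega B^0$ (see \cite[Sect.~3]{PavK}, where
$\omega=1/\beta$). Thus $\varkappa=1+\omega$. The Hamiltonian formulas of
\cite{PavK} are singular at $\omega=-1$. Theorem~3 shows that this chain has
no local Hamiltonian structure at all.

\section{Modified dispersionless Veselov--Novikov chain}

For (\ref{mvn}) we have $h^0=\ln A^0$. Put $\rho=1/A^0$, $y=A^0q$, and
\[
\lambda=\sum_{n\ge0}\frac{A^n}{y^{n+1}},\qquad
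\mu=(1-y^2)\lambda_y=A^0+O(y^{-1}).
\]
This $\lambda$ is the Riemann mapping of \cite{Pav}, where
$y=\cosh\tilde p$. At fixed $y$, the chain is equivalent to
\begin{equation}
\lambda_t=\rho\,y\,\lambda_x+\rho_x\,\mu .  \label{kin}
\end{equation}
Hence $X_p\lambda|_y=\mu/(y-A^0p)$, and $dA^k=(y^k\mu)_+$. In the variable $q$
this is the equation $L_p\lambda=0$ with
\[
P=\rho^2-pq,\qquad D=(\rho^2-q^2)\partial_q-q,\qquad Z=0 .
\]
Its compatibility conditions are the Gibbons--Tsarev system with quadratic $R$
in \cite{OS}.

\medskip\noindent\textbf{Theorem 4}: \textit{The local Poisson brackets of
hydrodynamic type with respect to which} (\ref{mvn}) \textit{is Hamiltonian
are exactly the $J_\Theta$ with}
\[
\Theta=-\frac{A^0\,\Phi(\lambda)}{\mu},\qquad
0\neq\Phi\in\mathbb C[[\lambda]].
\]
\textit{They are pairwise compatible. In the moments $A^k$ their metrics are
the polynomials}
\begin{equation}
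g^{kn}=\res_y\,\Phi(\lambda)\big[y^k(y^n\mu)_-+y^n(y^k\mu)_-
-y^{k+n}\mu\big].  \label{metric}
\end{equation}
\textit{If $\Phi=\lambda^j+O(\lambda^{j+1})$, then a Hamiltonian density is}
\[
H_0=\ln A^0,\qquad
H_j=-\frac1j\res_y\frac{\lambda^{-j}}{\sqrt{y^2-1}}\quad(j\ge1).
\]

\noindent\textbf{Proof}: Here $G=1$ and $\sigma=1$. The polynomials $a_j=Dq^j$
have degrees $j+1$, so they are independent. By Theorem~2 and (\ref{sharp}),
the invariant brackets are the $J_\Theta$ with $\deg\Theta\le0$.

Since $P$ is symmetric, $a=\bar a$. Then (\ref{R}) and
$L_p\lambda'=-K'\lambda'$ show that $1/(R\lambda')=A^0/\mu$ solves
$\E_p\Theta=0$. This solution has degree zero, which gives the stated list.

The metric is $g^{kn}=-\res_y\Phi\,(y^k\mu)_+(y^n\mu)_+/\mu$. Substitute
$(y^k\mu)_+=y^k\mu-(y^k\mu)_-$, and likewise for $n$. The product of the two
negative parts contributes no residue, and (\ref{metric}) follows.

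By (\ref{kin}), for any power $\phi$ of $\lambda$,
\[
\partial_t\res_y\frac{\phi}{\sqrt{y^2-1}}
=\partial_x\res_y\frac{\rho\,y\,\phi}{\sqrt{y^2-1}} .
\]
So the $H_j$ are conserved. The formula for $X_p\lambda|_y$ gives
\[
dH_j=\Big(\frac{\lambda^{-j-1}\mu}{\sqrt{y^2-1}}\Big)_+=q^j+\dots
\]
For $\Phi=\lambda^j+\dots$ we have $\Theta=-q^{-j}+\dots$. Hence
$T(dH_j)=D(-1)=q$, which is the chain itself. \hfill$\square$

\medskip\noindent\textbf{Remark}: The choice $\Phi=1$ gives
\[
g^{kn}=(k+n+2)A^{k+n+1}-(k+n)A^{k+n-1}
\]
with the density $\ln A^0$. This is the structure found in \cite{Pav}. The
choice $\Phi=\lambda$ gives a quadratic metric, with the density
$H_1=A^1/(A^0)^2$.

\medskip\noindent\textbf{Remark}: The paper \cite{Pav} also contains a chain in
fields $C^k$, $k\ge-1$, for which no bracket is given there. We read its
exponential as $\epsilon e^{2C^{-1}}$, as required by the substitution
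$U=-C^{-1}$ made in that paper. Its Gibbons equation then gives
$P=pq+4\epsilon e^{2C^{-1}}$, with $h^0=C^{-1}$. For $\epsilon\ne0$, a
reflection and a shift of $h^0$ turn this polynomial into $\rho^2-pq$. So its
Hamiltonian structures are likewise exactly the $J_\Theta$ with $\Theta\ne0$
and $\deg\Theta\le0$.

\end{document}
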